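\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\st}[1]{\par\medskip\textbf{#1.}\ }
\newenvironment{pf}{\par\smallskip\noindent$\lhd$\ }{\hfill$\blacktriangleright$\par\medskip}

\begin{document}

\title{Exact solutions of multidimensional nonlinear diffusion equations on invariant subspaces\\ of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A substitution $u=\varphi(v)$ turns the equation $u_t=\nabla\cdot(D(u)\nabla u)$, $x\in\R^N$, into $v_t=a(v)\Delta v+b(v)|\nabla v|^2$. For $N=1$, $D=u^{-4/3}$, $v=D(u)$, the right-hand side has an invariant subspace of the largest possible dimension, five (V.A.~Galaktionov), and all solutions on it are known (S.R.~Svirshchevskii).

We solve the corresponding problem for every $N\ge2$, in the real-analytic class, for all $D$ and all substitutions with $b\not\equiv0$. An invariant subspace has dimension at most $(N+1)(N+4)/2$. Up to symmetries, this value is attained only for $D=c|u-u_0|^{-4/(N+2)}$, by one space of quartic polynomials. For any other power law the maximum is $(N+1)(N+2)/2$, attained only by the quadratic polynomials, and for all remaining $D$ it is smaller.

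All invariant subspaces of dimension at least $(N+1)(N+2)/2$ are listed, and the solutions of the nonlinear equations on them are given by one formula with a single quadrature. On the quartic subspace we determine which solutions are non-invariant and which exist only for a finite time.
\end{abstract}

\section{Introduction}

Many exact solutions of the nonlinear diffusion equation
\begin{equation}\label{heat}
u_t=\nabla\cdot(D(u)\nabla u),\qquad x\in\R^N,\quad D>0,
\end{equation}
are obtained in two steps. First, a substitution $u=\varphi(v)$, $\varphi'\ne0$, brings it to the form
\begin{equation}\label{F}
v_t=a(v)\Delta v+b(v)|\nabla v|^2\equiv F[v],\qquad a=D\circ\varphi,\quad b=\frac{(a\varphi')'}{\varphi'}\,.
\end{equation}
Then one looks for a finite-dimensional linear space $W$ with $F[W]\subseteq W$, on which (\ref{F}) becomes a dynamical system \cite{Gal,GS07}. For $D=u^m$, $m\neq0$, the usual choice $v=u^m$ gives
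\begin{equation}\label{quad}
v_t=v\Delta v+\frac1m|\nabla v|^2 .
\end{equation}

For $N=1$, an invariant subspace of a nonlinear second-order operator has dimension at most five \cite{Svr95}. Galaktionov \cite{Gal} showed that $\Lin\{1,x,\dots,x^4\}$, where $\Lin$ denotes the linear span, attains this value for (\ref{quad}) with $m=-4/3$. Svirshchevskii \cite{Svr21} found all solutions on this subspace, using the Weierstrass $\wp$-function, and separated the group-invariant solutions from the non-invariant ones. For $N\ge2$ he treated King's radial solutions \cite{King1} on $\Lin\{1,|x|^2,|x|^4\}$, which exist for the conformal exponent
\begin{equation}\label{conf}
m=-\frac{4}{N+2}\,.
\end{equation}

Beyond the radial case, a number of examples are known for $N\ge2$. Solutions of (\ref{quad}) that are quadratic in $x$ appear in \cite{King2,RS} and \cite[Ch.~6]{GS07}. The last reference also has nine-dimensional subspaces for $N=2$, $m=-1$, and further examples for arbitrary $N$ are in \cite{GS11}. In case (\ref{conf}) the equation is the conformally flat Yamabe flow. Chen, Kim and Musso \cite[Appendix~B]{CKM} recently reduced this flow, for quadratic forms on the sphere, to a matrix equation, and obtained a non-radial ancient solution for $N=4$.

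These works exhibit particular subspaces. The problem of describing the invariant subspaces of a given operator is raised in \cite{KMO}. To our knowledge, even their maximal dimension has not been found for (\ref{quad}) with $N\ge2$. Our aim is to find this dimension for the whole class (\ref{F}), all subspaces that attain it, and all solutions on them.

Throughout, $a$ and $b$ are real-analytic on an interval $J$, and $b\not\equiv0$. The last condition excludes only the Kirchhoff variable $v=\int D(u)\,du$ and its affine images. It is necessary, since for $b\equiv0$ the operator $F$ annihilates all harmonic functions. An \emph{invariant subspace} is a finite-dimensional space $W$ of real-valued analytic functions on a domain $\Omega\subseteq\R^N$ such that $F[v]\in W$ for all $v$ in some non-empty open set $\mathcal O\subseteq W$ of functions with values in $J$. We do not assume that $W$ consists of polynomials. By analyticity, $\Omega$ may be replaced by any subdomain.

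Let $P_k$ be the space of polynomials of degree at most $k$, and let $U^2$ denote the span of all products of two elements of a space $U$. Put $E=\Lin\{1,x_1,\dots,x_N,|x|^2\}$. Then $P_2=P_1^2$ and
\begin{equation}\label{E2}
\begin{gathered}
E^2=\Lin\{1,\ x_i,\ x_ix_j,\ x_i|x|^2,\ |x|^4\},\\
\dim P_2=\frac{(N+1)(N+2)}2\,,\qquad \dim E^2=\frac{(N+1)(N+4)}2\,.
\end{gathered}
\end{equation}

The results are arranged in the following way.
\begin{itemize}[leftmargin=*]
\item Section~\ref{bound} proves that $\dim W\le\dim E^2$ for every operator (\ref{F}). We pass to the leading Taylor terms of the elements of $W$, a device familiar from estimates for the dimension of symmetry algebras.

\item Section~\ref{class} contains the main result, Theorem~1, which lists all operators and subspaces with $\dim W\ge\dim P_2$ for $N\geq2$. The coefficient $D$ must be a power. If its exponent is not (\ref{conf}), then $W=P_2$. If it is, then up to a conformal transformation $W=E^2$ or $W=U^2$ with $U$ a hyperplane in $E$.

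\item Section~\ref{system} writes the dynamics on these subspaces in matrix form and extends the invariance criterion of \cite{Svr21} to all $N$. For $N\ge2$ the criterion is no longer the vanishing of a discriminant.

\item Section~\ref{solutions} gives all solutions on these subspaces. For $N=1$ the formula reduces to the representation found in \cite{Svr21}.

\item Section~\ref{invest} determines the life span of every solution on $E^2$ and describes the solutions that are positive on the sphere.
\end{itemize}

\section{Upper bound for the dimension\\ of invariant subspaces}\label{bound}

\subsection{Leading terms}

Let $W\ne0$ be an invariant subspace. For $y\in\Omega$, let $W_y^{(k)}$ consist of the functions $w\in W$ with $w=O(|x-y|^k)$. Their Taylor terms of degree $k$ form a space $T_k$ of homogeneous polynomials, which we write with the origin at $y$. By analyticity $W^{(k)}_y=0$ for large $k$, so
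\[
\dim W=\sum_{k=0}^d\dim T_k,\qquad d=\max\{k:\ T_k\ne0\}.
\]
The space $W_y^{(k)}$ is the kernel of a matrix that is analytic in $y$. We replace $\Omega$ by a ball on which all these kernels have constant dimension and therefore depend analytically on $y$. In particular, $\dim T_0=1$.

Fix $y\in\Omega$. The values $v_0(y)$, $v_0\in\mathcal O$, fill an open set, so we can choose $v_0$ with $b(v_0(y))\ne0$. In this section $a'$, $a''$, $b$, $b'$ without arguments denote the values at $v_0(y)$, and $m=a'/b$. Introduce the quadratic operator $K$ and its polar form,
\begin{equation}\label{K}
K[v]=|\nabla v|^2+m\,v\Delta v,\qquad K(v,w)=\nabla v\cdot\nabla w+\frac m2\,(v\Delta w+w\Delta v).
\end{equation}

\st{Lemma 1} If $p\in T_k$, $q\in T_l$ and $k,l\ge1$, then
\begin{gather}
\partial_ip\in T_{k-1},\qquad K(p,q)\in T_{k+l-2},\label{gr}\\
p\,\bigl(\tfrac12\,a''p\Delta p+b'|\nabla p|^2\bigr)\in T_{3k-2}.\label{gr3}
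\end{gather}
\begin{pf}
Include an element with leading term $p$ in an analytic family
\[
w(x;y)=\sum_{|\gamma|\ge k}c_\gamma(y)(x-y)^\gamma\in W_y^{(k)}.
\]
Then $-\partial w/\partial y_i$ lies in $W_y^{(k-1)}$, and its term of degree $k-1$ is $\partial_ip$.

For $w\in W$, all Taylor coefficients of $F[v_0+\varepsilon w]$ with respect to $\varepsilon$ lie in $W$. The coefficients of $\varepsilon^2$ and $\varepsilon^3$ are
\[
a'(v_0)\,w\Delta w+b(v_0)|\nabla w|^2+\dots,\qquad
\tfrac12\,a''(v_0)\,w^2\Delta w+b'(v_0)\,w|\nabla w|^2+\dots
\]
Each omitted term is quadratic, respectively cubic, in $w$ and contains at most one differentiation of $w$. Polarizing the first expression and taking the terms of lowest degree at $y$ gives the second inclusion in (\ref{gr}). The second expression gives (\ref{gr3}).
\end{pf}

\st{Lemma 2} For any real $m$, a linear space of real-valued analytic functions on which $K$ vanishes has dimension at most one.
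\begin{pf}
Let $p$ and $q\neq0$ belong to the space and let $z$ be any point. The function $w=q(z)p-p(z)q$ vanishes at $z$, so $0=K[w](z)=|\nabla w(z)|^2$. Hence $q\nabla p-p\nabla q\equiv0$, and $p/q$ is constant.
\end{pf}

\subsection{The bound}

\st{Proposition 1} One of the following cases takes place:
\begin{enumerate}[label=\arabic*),itemsep=0pt]
\item $d\le2$ and $\dim W\le\dim P_2$;
\item $d=3$, $m=-3/2$ and $\dim W=4$;
\item $d=4$ and, with $n=\dim T_1\in\{1,\dots,N\}$ and suitably rotated coordinates,
\[
T_4=\Lin\{(x_1^2+\dots+x_n^2)^2\},\quad m=-\frac4{n+2}\,,\quad \dim W=\frac{(n+1)(n+4)}2\,.
\]
\end{enumerate}
In particular, $\dim W\le(N+1)(N+4)/2$ for every $N\ge1$.

\begin{pf}
The case $d\le2$ is clear, so let $d\ge3$. As $2d-2>d$, the operator $K$ vanishes on $T_d$, and $T_d=\Lin\{p\}$ by Lemma~2. The equality $K[p]=0$ implies $m\ne0$ and $\Delta p\ne0$. Let $n$ be the dimension of the span of the $\partial_ip$. After a rotation, $p$ depends only on $x_1,\dots,x_n$. Its derivatives of order $d-1$ span $\Lin\{x_1,\dots,x_n\}$, because $p$ is constant along any vector annihilated by all these linear forms.

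We claim that $T_1=\Lin\{x_1,\dots,x_n\}$. If $T_1$ is larger, we may assume that it contains $z=x_{n+1}$. Then $K(p,z)=\frac m2z\Delta p\in T_{d-1}$. Differentiating $d-3$ times, we get $z\ell\in T_2$ for a linear form $\ell(x_1,\dots,x_n)$ with $|\nabla\ell|=1$. Thus $K[z\ell]=\ell^2+z^2\in T_2$ and $K(p,\ell^2+z^2)\in T_d$. The last polynomial contains the term $\frac m2z^2\Delta p$ and is not a multiple of $p$. This contradiction proves the claim. By (\ref{gr}), all $T_k$ now consist of polynomials in $x_1,\dots,x_n$, and we may work in $\R^n$.

\emph{Let $d\ge5$.} Then $K$ also vanishes on $T_{d-1}$, so $n=1$ by Lemma~2. But
\begin{equation}\label{mono}
K[x_1^k]=k\bigl(k+m(k-1)\bigr)x_1^{2k-2}
\end{equation}
cannot vanish for both $k=d$ and $k=d-1$. So this case does not occur.

\emph{Let $d=3$.} Since $K[p]=0$, the gradient of $p$ vanishes at each real zero of $p$. Take $z\in\R^n$ with $p(z)\ne0$. Every real root of the cubic $s\mapsto p(x+sz)$ is multiple, so this cubic equals $p(z)(s+\ell(x))^3$. The coefficient of $s^2$ shows that $\ell$ is linear. Hence $n=1$ and $\dim W=4$, and (\ref{mono}) gives $m=-3/2$.

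\emph{Let $d=4$.} Again take $z$ with $p(z)\ne0$. Suppose that $f\in T_3$ and $\nabla f(z)=0$. Then $f(z)=0$ by Euler's identity, so $K[f]\in\Lin\{p\}$ vanishes at $z$ and therefore identically. Also $K(p,f)\in T_5=0$. Lemma~2, applied to $\Lin\{p,f\}$, gives $f=0$. Thus $\dim T_3\le n$, and the derivatives $p_i=\partial_ip$, $i\le n$, form a basis of $T_3$.

Write $K(p_i,p_j)=c_{ij}\,p$ and put $c=\sum c_{ij}x_ix_j$, $q=-m\Delta p$. Then $|\nabla p|^2=pq$, and Euler's identity gives
\[
\tfrac12\,p\,\partial_ic=\sum_jx_jK(p_i,p_j)=\tfrac32\,\partial_i(pq)-p_i\,q-2p\,\partial_iq=\tfrac12\,(p_i\,q-p\,\partial_iq).
\]
Multiplying by $x_i$ and summing, we find $c=q$. Hence $p_i\,q=2p\,\partial_iq$, that is, $p=\lambda q^2$ with a constant $\lambda\neq0$. The equality $|\nabla p|^2=pq$ now reads $16\lambda C^2=C$ for the matrix $C=(c_{ij})$. This matrix is non-singular, since the $p_i$ are independent, so it is scalar. Thus $p$ is a multiple of $(x_1^2+\dots+x_n^2)^2$, and $K[p]=0$ yields $m=-4/(n+2)$. The second derivatives of $p$ span all quadratic forms on $\R^n$. Therefore
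\[
\dim W=1+n+\frac{n(n+1)}2+n+1=\frac{(n+1)(n+4)}2\,.
\]
\end{pf}

\section{All invariant subspaces of dimension\\ at least $(N+1)(N+2)/2$}\label{class}

In this section $N\ge2$, and we write $\theta=4+m(N+2)$. Condition (\ref{conf}) means $\theta=0$.

\subsection{Conformal transformations and the main theorem}

For any function $\omega>0$, direct expansion gives
\begin{equation}\label{gauge}
\begin{gathered}
K[\omega V]=\omega\bigl(\omega|\nabla V|^2+V\,LV\bigr)+K[\omega]\,V^2,\\
LV=m\,\omega\Delta V+2(m+1)\nabla\omega\cdot\nabla V.
\end{gathered}
\end{equation}
Let $\xi(x)$ be a conformal change of variables, and consider the transformation
\begin{equation}\label{ctr}
v(x)=\omega(x)\,V(\xi(x)),\qquad \omega\,\nabla\xi_i\cdot\nabla\xi_j=\delta_{ij}.
\end{equation}
The Laplacian in the new variables is $\Delta_\xi=\omega\Delta-\frac{N-2}2\nabla\omega\cdot\nabla$, so $L=m\Delta_\xi+\frac\theta2\nabla\omega\cdot\nabla$.

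Let $\theta=0$. For $N\ge3$, Liouville's theorem says that $\xi$ is a M\"obius map, so $\omega$ is a constant or a multiple of $|x-y|^4$. For $N=2$ we have $m=-1$, and $\ln\omega$ is harmonic. In both cases $K[\omega]=0$, and (\ref{gauge}) becomes $K[v]=\omega K_\xi[V]$. This is the well-known conformal symmetry of (\ref{quad}), (\ref{conf}). For M\"obius maps the operation $h\mapsto\omega^{1/2}\,h\circ\xi$ preserves $E$: this is obvious for similarities, while the inversion interchanges $1$ and $|x|^2$ and fixes the $x_i$.

\st{Theorem 1} Let $N\ge2$, $b\not\equiv0$, and let $W$ be an invariant subspace of the operator (\ref{F}) with $\dim W\ge(N+1)(N+2)/2$. Then
\begin{equation}\label{ab}
a(v)=\alpha v+\beta,\qquad b=const,
\end{equation}
and, with $m=\alpha/b$, the following holds.
\begin{enumerate}[label=\arabic*),itemsep=0pt]
\item If $m\ne-4/(N+2)$, then $W=P_2$.
\item If $m=-4/(N+2)$, then $W=U^2$, where $U=E$ or $U$ is a hyperplane in $E$. For $N=2$ this holds on a subdomain, after a transformation (\ref{ctr}).
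\end{enumerate}
Conversely, for $\beta=0$ all these spaces are invariant.

\medskip
The converse is clear for $P_2$ and follows from (\ref{FH}) below for the other spaces. The direct statement is proved in the next three subsections.

\subsection{The form of the operator}

In case 2) of Proposition~1 we have $\dim W=4<\dim P_2$. In case 3) with $n<N$ we have $\dim W\le N(N+3)/2=\dim P_2-1$. Two possibilities remain:

\smallskip
(A) $d=4$ and $n=N$;

(B) $d=2$, and $T_0$, $T_1$, $T_2$ contain all forms of the respective degrees.

\smallskip
By (\ref{gr3}), the equality $\frac12a''p\Delta p+b'|\nabla p|^2=0$ holds on $T_3$ and on $T_4$ in case (A), and on $T_2$ in case (B). In either case one of these spaces has dimension at least two, so $b'=0$ by Lemma~2. One of them contains a polynomial with $\Delta p\ne0$, so $a''=0$. The value $v_0(y)$ can be varied over an interval, and (\ref{ab}) follows by analyticity.

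The coefficient of $\varepsilon^2$ in $F[v_0+\varepsilon w]$ is now exactly $bK[w]$. Consequently, for all $y\in\Omega$,
\begin{equation}\label{filt}
K(W,W)\subseteq W,\qquad K\bigl(W_y^{(k)},W_y^{(l)}\bigr)\subseteq W_y^{(k+l-2)}\quad(k+l\ge2).
\end{equation}

\subsection{Case (A): the quartic subspace}\label{caseA}

Here $\theta=0$ by Proposition~1. Fix $y$, and let $\omega$ span $W_y^{(4)}$. Changing its sign if necessary, take a small ball $\Omega'\subset\Omega$ on which $\omega>0$. By (\ref{filt}), for $w_1,w_2\in W_y^{(3)}$,
\[
K[\omega]=0,\qquad K(\omega,w_j)=0,\qquad K(w_1,w_2)\in\Lin\{\omega\}.
\]
By the polarized identity (\ref{gauge}), the functions $V_j=w_j/\omega$ satisfy $LV_j=0$ and
\[
\omega\,\nabla V_1\cdot\nabla V_2=const.
\]
This constant is a positive semidefinite bilinear form on the $(N+1)$-dimensional space $W_y^{(3)}$, with kernel $\Lin\{\omega\}$. An orthonormal system for it gives functions $\xi_1,\dots,\xi_N$ with $\omega\xi_i\in W^{(3)}_y$ and $\omega\nabla\xi_i\cdot\nabla\xi_j=\delta_{ij}$. Thus the subspace itself supplies a conformal map.

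Apply the transformation (\ref{ctr}), and denote the images of $W$ and $W_y^{(k)}$ by $\widetilde W$ and $\widetilde W^{(k)}$. In the variables $\xi$ the space $\widetilde W$ is invariant under $K$, and $\widetilde W^{(4)}=P_0$, $\widetilde W^{(3)}=P_1$. From (\ref{K}),
\[
\frac{\partial V}{\partial\xi_i}=K_\xi(\xi_i,V)-\xi_i\,K_\xi(1,V).
\]
If $V\in\widetilde W^{(k)}$, then $K_\xi(\xi_i,V)\in\widetilde W^{(k+1)}$ and $K_\xi(1,V)\in\widetilde W^{(k+2)}$. Taking $k=2,1,0$ in turn, we obtain $\widetilde W^{(k)}\subseteq P_{4-k}$. In particular, $\widetilde W\subseteq P_4$.

The transformation preserves orders of vanishing at points of $\Omega'$, so $\widetilde W$ also has $d=4$, $n=N$. By Proposition~1, for each $\eta\in\xi(\Omega')$ it contains a function $|\xi-\eta|^4+O(|\xi-\eta|^5)$. This function lies in $P_4$, so it equals $|\xi-\eta|^4$. Its derivatives of all orders with respect to $\eta$ belong to $\widetilde W$ and span $E^2$. Comparing dimensions gives $\widetilde W=E^2$. For $N\ge3$ the map $\xi$ is a M\"obius map, and hence $W=E^2$.

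\subsection{Case (B): subspaces of dimension $(N+1)(N+2)/2$}

Now each element of $W$ is determined by its second-order Taylor polynomial at $y$, and this polynomial is arbitrary. For $\nu\in\R^N$, let $w_{y,\nu}$ be the element of $W$ with
\[
w_{y,\nu}=\bigl(\nu\cdot(x-y)\bigr)^2+O(|x-y|^3).
\]
It is analytic in $(x,y)$ and is a quadratic form in $\nu$. Comparison of the second-order Taylor polynomials gives
\begin{equation}\label{idem}
K[w_{y,\nu}]=(4+2m)|\nu|^2\,w_{y,\nu}.
\end{equation}

\st{Lemma 3} After shrinking $\Omega$, we have $W=U^2$ for an $(N+1)$-dimensional space $U$ of analytic functions. For every $y\in\Omega$, the map $h\mapsto(h(y),\nabla h(y))$ is an isomorphism of $U$ onto $\R^{N+1}$.

\begin{pf}
1) \emph{The function $w=w_{y,\nu}$ is a square.} Let $|\nu|=1$, and choose coordinates $(x_1,x')$ with $y=0$, $\nu=e_1$. Near the origin, the equation $\partial_1w=0$ defines a hypersurface $x_1=\sigma(x')$, where $\sigma=O(|x'|^2)$. Put $\psi(x')=w(\sigma(x'),x')=O(|x'|^3)$. On the hypersurface, $|\nabla w|=|\nabla\psi|$ and $\Delta w=2+O(|x'|)$, so (\ref{idem}) becomes
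\[
|\nabla\psi|^2=\bigl(4+O(|x'|)\bigr)\psi.
\]
If $\psi$ had a finite order of vanishing $k\ge3$, the left-hand side would have order $2k-2>k$. Hence $\psi\equiv0$, and $w$ is the product of $(x_1-\sigma)^2$ and a positive analytic function. Thus
\[
w_{y,\nu}=h_{y,\nu}^2,\qquad h_{y,\nu}(y)=0,\qquad\nabla h_{y,\nu}(y)=\nu.
\]
By the implicit function theorem with parameters, $h_{y,\nu}(x)$ is analytic in $(x,y,\nu)$. As the unit sphere is compact, we can shrink $\Omega$ to a ball on which all $h_{y,\nu}$, $y\in\Omega$, are defined. We extend the notation to all $\nu$ by homogeneity.

2) \emph{The function $h_{y,\nu}$ is linear in $\nu$.} Fix $y$ and write $w_{y,\nu}=\sum w_{ij}(x)\nu_i\nu_j$. For each $x$ this form is non-negative. It has a zero on every great circle of the unit sphere, because $h_{y,\nu}(x)$ is continuous and odd in $\nu$. So its rank is at most one, and
\[
(h_{y,e_1}h_{y,\nu})^2=\Bigl(\sum_i w_{1i}\,\nu_i\Bigr)^2.
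\]
By analyticity $h_{y,e_1}h_{y,\nu}=\pm\sum w_{1i}\nu_i$, with a sign independent of $x$. In particular, $w_{1i}=\pm h_{y,e_1}h_{y,e_i}$. Therefore $h_{y,\nu}$ is a linear combination of the $h_{y,e_i}$, and the gradients at $y$ show that its coefficients are the $\nu_i$. Hence
\[
U_y=\{h_{y,\nu}:\nu\in\R^N\}=\{h\text{ analytic in }\Omega:\ h^2\in W,\ h(y)=0\}
\]
is a linear space of dimension $N$, and $U_y^2\subseteq W$.

3) \emph{Construction of $U$.} Fix $y_0$ and a point $y_1$ at which not all elements of $U_{y_0}$ vanish. Then $U_{y_0}\cap U_{y_1}$ has dimension $N-1$, so $U=U_{y_0}+U_{y_1}$ has dimension $N+1\ge3$. The evaluations at $y_0$ and $y_1$ are independent functionals on $U$, with kernels $U_{y_0}$ and $U_{y_1}$. Choose $y_2$ so that the three evaluations are independent, and a basis $h_0,\dots,h_N$ of $U$ with $h_i(y_j)=\delta_{ij}$ for $j=0,1,2$.

Each $h_i$ lies in $U_{y_0}$ or $U_{y_1}$, so $h_i^2\in W$. Thus $h_i\in U_{y_j}$ whenever $j\ne i$. Any two basis functions lie in a common $U_{y_j}$, and so $U^2\subseteq W$. If $h\in U$ and $\nabla h$ both vanish at $y$, then $h^2\in W_y^{(4)}=0$. This proves the statement on the isomorphism. It follows that the second-order Taylor polynomials of the elements of $U^2$ fill $P_2$, whence $W=U^2$.
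\end{pf}

It remains to identify $U$. Let $h\in U$, $h(y)=0$, $\nabla h(y)=\nu\ne0$. Dividing (\ref{idem}) by $2h^2$, we get
\begin{equation}\label{const}
(m+2)|\nabla h|^2+m\,h\Delta h=const.
\end{equation}
For $m\ne-2$ this shows that $|\nabla h|^2$ is constant on $\Sigma=\{h=0\}$. The same is true near $y$ for $m=-2$. Indeed, $K(h^2,w)=m|\nabla h|^2w$ on $\Sigma$, so multiplication by $|\nabla h|^2$ preserves the finite-dimensional space $W|_\Sigma$. This space contains a function that is non-zero at $y$. By the Cayley--Hamilton theorem, $|\nabla h|^2$ takes finitely many values on $\Sigma$ near $y$, and so it is constant there.

Let $\Gamma(\nu)$ be the Hessian matrix of $h$ at $y$. It is linear in $\nu$, and we have just shown that $\Gamma(\nu)\nu$ is parallel to $\nu$. Since $N\ge2$, the $i$-th component of $\Gamma(\nu)\nu$ is divisible by $\nu_i$, and $\Gamma(\nu)\nu=(\mu\cdot\nu)\nu$ for some vector $\mu=\mu(y)$. The trilinear form
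\[
(\nu,\eta,\zeta)\mapsto\bigl(\Gamma(\nu)\eta-(\mu\cdot\nu)\eta\bigr)\cdot\zeta
\]
is skew in its first two arguments and symmetric in its last two, so it vanishes. Thus $\Gamma(\nu)=(\mu\cdot\nu)I$. By Lemma~3, all $h\in U$ satisfy one system
\begin{equation}\label{hess}
\partial_i\partial_jh=\delta_{ij}\,\mu\cdot\nabla h+S_{ij}\,h
\end{equation}
with analytic coefficients $\mu(x)$ and $S_{ij}(x)=S_{ji}(x)$. Differentiating (\ref{const}) and (\ref{hess}) at $y$, again with $h(y)=0$ and $\nabla h(y)=\nu$, we find
\begin{equation}\label{compat}
\theta\,(\mu\cdot\nu)\,\nu=0,\qquad
\partial_i\partial_j\partial_kh=\delta_{ij}\,\partial_k(\mu\cdot\nabla h)+S_{ij}\,\nu_k.
\end{equation}
The last expression must be symmetric in $j,k$. There are three cases.

\smallskip
1) $\theta\ne0$. Then $\mu\equiv0$ and $S_{ij}\nu_k=S_{ik}\nu_j$. Taking $k\ne j$ and $\nu=e_k$ gives $S_{ij}=0$. Hence $U=P_1$ and $W=P_2$.

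\smallskip
2) $\theta=0$, $N\ge3$. For distinct $i,j,k$ and $\nu=e_k$, the symmetry gives $S_{ij}=0$. This holds in every orthonormal frame, so $S$ is a scalar matrix. Each $h\in U$ therefore satisfies $\partial_i\partial_jh=\lambda\,\delta_{ij}$ with some function $\lambda$. For $i\ne k$ we have $\partial_k\lambda=\partial_i(\partial_i\partial_kh)=0$. Thus $h\in E$, and $U$ is a hyperplane in $E$.

\smallskip
3) $\theta=0$, $N=2$. Put $z=x_1+ix_2$. From (\ref{hess}), $h_{zz}=Rh$ with $R$ independent of $h\in U$. Relation (\ref{const}) takes the form $h_zh_{\bar z}-hh_{z\bar z}=const$, and its $z$-derivative gives $h^2R_{\bar z}=0$. So $R$ is holomorphic. On a small disc, take holomorphic solutions $\psi_1$, $\psi_2$ of $\psi''=R\psi$ with Wronskian one, where $\psi_1$ has no zeros. Every $h\in U$ solves both $h_{zz}=Rh$ and $h_{\bar z\bar z}=\bar Rh$, so it is a Hermitian combination of the products $\psi_j\bar\psi_k$. The conformal map $\xi_1+i\xi_2=\psi_2/\psi_1$ has $\omega=|\psi_1|^4$, and
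\[
U\subset\omega^{1/2}\,\Lin\{1,\xi_1,\xi_2,|\xi|^2\}.
\]
Thus (\ref{ctr}) takes $W$ to the square of a hyperplane in $E$. Theorem~1 is proved.

\subsection{Consequences for equation (\ref{heat})}

If $\alpha=0$ in (\ref{ab}), then $D$ is constant and (\ref{heat}) is linear. If $\alpha\ne0$, integration of $b=\alpha+a\varphi''/\varphi'$ gives $D=c|u-u_0|^m$. Conversely, for such $D$ the variable $v=D(u)$ satisfies (\ref{quad}), and for constant $D$ one can take $v=\ln|u|$. We arrive at the following statement.

\st{Corollary} Let $N\ge2$. The largest dimension of an invariant subspace for (\ref{heat}), over all substitutions with $b\not\equiv0$, is
\begin{enumerate}[label=\arabic*),itemsep=0pt]
\item $(N+1)(N+4)/2$ if $D=c|u-u_0|^{-4/(N+2)}$;
\item $(N+1)(N+2)/2$ if $D=c|u-u_0|^m$ with any other $m$;
\item less than $(N+1)(N+2)/2$ for all other $D$.
\end{enumerate}

\st{Remark 1} For $\alpha\ne0$, the constant $\beta$ produces no new solutions. If $\beta\ne0$, then $\Delta W\subseteq W$, so $W+\Lin\{1\}$ is invariant under $K$ and is again in the list of Theorem~1. The function $\alpha v+\beta$ lies in this space and solves (\ref{quad}). From now on we therefore consider only (\ref{quad}).

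\section{The dynamical system.\\ Invariant and non-invariant solutions}\label{system}

\subsection{Matrix form of the system}\label{matrixform}

Now $N\ge1$. For $h=c_0+c\cdot x+c_*|x|^2\in E$, the expression
\begin{equation}\label{g}
g(h)=|\nabla h|^2-\frac2N\,h\Delta h=|c|^2-4c_0c_*
\end{equation}
does not depend on $x$ and is a quadratic form of signature $(N+1,1)$. Let $H$ be a column of basis functions of a subspace $U\subseteq E$, and let $G$ be the matrix of $g$ in this basis. The elements of $U^2$ are
\begin{equation}\label{ansatz}
v=H^TAH,\qquad A=A^T.
\end{equation}
Put $\sigma=H^TA\,\Delta H$. The polarized identity (\ref{g}) gives
\[
\Delta v=2\tr(GA)+\Bigl(2+\frac4N\Bigr)\sigma,\qquad
|\nabla v|^2=4H^TAGAH+\frac8N\,\sigma v.
\]
Hence
\begin{equation}\label{FH}
v\Delta v+\frac1m|\nabla v|^2=H^T\Bigl(2\tr(GA)\,A+\frac4m\,AGA\Bigr)H+\frac{2\theta}{mN}\,\sigma v.
\end{equation}
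The last term vanishes if $U=P_1$ or $\theta=0$, that is, in all cases of Theorem~1. In these cases $U^2$ is invariant, and (\ref{ansatz}) solves (\ref{quad}) whenever
\begin{equation}\label{DS}
\dot A=2\tr(GA)\,A+\frac4m\,AGA.
\end{equation}
When $U$ is a hyperplane on which $g$ is positive definite, (\ref{ansatz}) is the spherical ansatz of \cite[Appendix~B]{CKM}.

For $U=E$ we always use the basis
\begin{equation}\label{X}
X_i=x_i\ \ (i\le N),\qquad X_{N+1}=\frac{1-|x|^2}2\,,\qquad X_{N+2}=\frac{1+|x|^2}2\,,
\end{equation}
in which $G=\operatorname{diag}(1,\dots,1,-1)$. By the dimension count (\ref{E2}), the only quadratic relation among these functions is $X^TGX=0$. It has full rank, so for $U\ne E$ the matrix $A$ is determined by $v$.

For $U=E$, the function $v$ determines the matrix $M=GA$ up to a term $\lambda I$. This matrix is self-adjoint with respect to $G$, and M\"obius maps act on it by conjugation with elements of $O(N+1,1)$. It always has a real eigenvalue. Otherwise $A-\lambda G$ would be non-singular for all real $\lambda$, and $G$ and $-G$ would have the same signature.

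With the normalization $\tr M=0$, equation (\ref{quad}), (\ref{conf}) on $E^2$ is equivalent to
\begin{equation}\label{RE}
\dot M=\tr(M^2)\,I-(N+2)M^2.
\end{equation}
Up to a scaling of time, this is the restricted Euler equation of fluid mechanics. See \cite{Vie,Can} for its solution for $3\times3$ matrices and \cite{LT} for its first integrals in any dimension.

\subsection{Invariance criterion on $E^2$}

Equation (\ref{quad}), (\ref{conf}) admits the Lie algebra spanned by $\partial_t$, $t\partial_t-v\partial_v$ and the generators of the M\"obius group. We call a solution \emph{invariant} if a non-zero element of this algebra preserves it. For $N=1$ this is the five-dimensional algebra used in \cite{Svr21}. The additional conformal symmetries that exist for $N=2$ are not included.

Recall that a matrix is called derogatory if some eigenvalue has two independent eigenvectors.

\st{Proposition 2} A solution on $E^2$ is invariant if and only if its matrix $M=M(0)$ is derogatory or has at most two distinct complex eigenvalues.

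\begin{pf}
Let $\tr M(t)=0$. Invariance means that
\[
(\tau_1+\tau_2t)\dot M(t)+\tau_2M(t)+[Y,M(t)]=0
\]
for a non-zero triple $\tau_1,\tau_2\in\R$, $Y\in so(N+1,1)$. The left-hand side solves the linearization of (\ref{RE}), so it is enough to impose this at $t=0$:
\begin{equation}\label{invc}
\pi(M)+[Y,M]=0,\qquad \pi(\lambda)=\tau_1\bigl(\tr M^2-(N+2)\lambda^2\bigr)+\tau_2\lambda.
\end{equation}

Consider the map $Y\mapsto[Y,M]$ from $so(N+1,1)$ to the space of self-adjoint matrices, whose dimension is larger by $N+2$. Let $\kappa$ be the dimension of its kernel. With respect to the non-degenerate form $\tr(BC)$, the orthogonal complement of its image is the space $Z$ of self-adjoint matrices commuting with $M$. Thus $\dim Z=N+2+\kappa$, and the full centralizer of $M$ has dimension $N+2+2\kappa$. Hence $\kappa>0$ exactly when $M$ is derogatory. In that case (\ref{invc}) has a non-zero solution with $\tau_1=\tau_2=0$.

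If $M$ is not derogatory, then $\kappa=0$ and $Z$ consists of the polynomials in $M$. So (\ref{invc}) has a non-zero solution if and only if $\tr(\pi(M)M^j)=0$ for all $j\ge0$ and some $(\tau_1,\tau_2)\ne0$. Equivalently, the non-zero polynomial $\pi$ vanishes at all eigenvalues, which requires that there be at most two of them. Conversely, a single eigenvalue is zero, and we take $\pi=\lambda$. If there are two, $\lambda_1$ and $\lambda_2$, then $\tr\,(M-\lambda_1I)(M-\lambda_2I)=0$ gives $\tr M^2=-(N+2)\lambda_1\lambda_2$. So the real polynomial $(\lambda-\lambda_1)(\lambda-\lambda_2)$ has the required form.
\end{pf}

\st{Remark 2} For $N=1$ the condition says that $M$ has a multiple eigenvalue. This is the criterion of \cite{Svr21} in matrix form. For $N\ge2$ a multiple eigenvalue is not sufficient. For example, let $v(x,0)=1+\sum\lambda_jx_j^2$ with distinct non-zero $\lambda_j$. Then $M$ has the simple eigenvalues $\lambda_j$ and one nilpotent Jordan block of size two, so the solution is non-invariant.

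\section{All solutions of system (\ref{DS})\\ and of equation (\ref{quad}) on the subspaces $U^2$}\label{solutions}

\subsection{The general formula}

A scalar factor and a change of time reduce (\ref{DS}) to the matrix Riccati equation $R'=-RGR$. The method is elementary; compare Adler's treatment of the generalized Kovalevskaya system, reported in \cite{KS}. For $U=P_1$ it yields the known quadratic solutions \cite{King2,RS}.

\st{Theorem 2} Let $U=P_1$ and $m\ne0$, or let $U\subseteq E$ and $m=-4/(N+2)$. For a symmetric matrix $A_0$, put $\chi(s)=\det(I+sGA_0)$. The solution of (\ref{quad}) on $U^2$ with $v(x,0)=H^TA_0H$ is
\begin{equation}\label{sol}
v=\chi(s)^{-m/2}\,H^TA_0(I+sGA_0)^{-1}H,\qquad
t=-\frac m4\int_0^s\chi(s')^{m/2}\,ds',
\end{equation}
where $s$ runs over the largest interval around zero on which $\chi>0$. For $U\ne E$ this covers the whole interval of existence.

\begin{pf}
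The matrix $R(s)=A_0(I+sGA_0)^{-1}$ is symmetric and satisfies $R'=-RGR$, $\tr(GR)=\chi'/\chi$. Put $\rho=\chi^{-m/2}$ and $A=\rho R$. Then $\dot s=-4\rho/m$ and
\[
\dot A=-\frac{4\rho}m\Bigl(-\frac m2\,\rho\tr(GR)\,R-\rho\,RGR\Bigr)=2\tr(GA)\,A+\frac4m\,AGA.
\]
A solution on $U^2$ is determined by its initial value, so all solutions arise in this way.

If $\lambda_j$ are the eigenvalues of $GA_0$, then those of $GA$ are
\begin{equation}\label{eig}
\chi(s)^{-m/2}\,\frac{\lambda_j}{1+s\lambda_j}\,.
\end{equation}
At a zero $s_*$ of $\chi$ of multiplicity $k$, the integral in (\ref{sol}) converges only if $mk/2>-1$. Then one of the numbers (\ref{eig}) has order $|s-s_*|^{-mk/2-1}$ and is unbounded. At $s=\pm\infty$, the integral converges only if $mk/2<-1$, where now $k=\deg\chi$. Then one of these numbers has order $|s|^{-mk/2-1}$ and is again unbounded. Hence $A(t)$ cannot be continued, and for $U\ne E$ neither can $v$.
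\end{pf}

The interval of existence for $U=E$ is found in Section~\ref{invest}.

\subsection{The cases $N=1$ and $N=2$}

Let $U=E$. Subtracting a real eigenvalue from $GA_0$, we may assume that $\det A_0=0$. Then $\deg\chi\le N+1$, and the matrix polynomial $\chi R$ has degree at most $N$. Formula (\ref{sol}) becomes
\begin{equation}\label{span}
v=\chi(s)^{-N/(N+2)}\sum_{j=0}^Ns^jB_j(x),\qquad B_j\in E^2,\qquad \dot s=(N+2)\chi^{2/(N+2)}.
\end{equation}
So every trajectory lies in a linear space of dimension at most $N+1$. This extends the planarity of trajectories observed in \cite{Svr21}.

For $N=1$, write $\chi=1+c_1s+c_2s^2$ and suppose that $c_2\ne0$. The function $P=c_2\chi^{1/3}$ satisfies
\[
\dot P=c_2\chi'(s),\qquad \dot P^2=4P^3-g_3,\qquad g_3=c_2^2(4c_2-c_1^2).
\]
Thus (\ref{span}) is a combination of $1/P$ and $\dot P/P$ with coefficients quartic in $x$. This is Svirshchevskii's representation.

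For $N=2$ we have $\dot s^2=16\chi(s)$ with $\deg\chi\leq3$. The general solution on the nine-dimensional subspace is therefore expressed through a Weierstrass function, whose invariant $g_2$ need not vanish.

\section{Investigation of solutions on the subspace $E^2$}\label{invest}

\subsection{Life span}

Let $k_-$ and $k_+$ be the algebraic multiplicities of the smallest and the largest real eigenvalues of $GA_0$. They depend only on $v(x,0)$.

\st{Proposition 3} A solution of (\ref{quad}), (\ref{conf}) on $E^2$ exists for all $t>0$ if and only if $2k_-\ge N+2$. It exists for all $t<0$ if and only if $2k_+\ge N+2$. In each direction of time, (\ref{sol}) with a suitable $A_0$ covers the whole interval of existence.

\begin{pf}
Adding a multiple of $G$ to $A_0$, we make the smallest real eigenvalue $\lambda_-$ negative. The first positive zero of $\chi$ is then $s_*=-1/\lambda_-$, and its multiplicity is $k_-$. The integral
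\[
t=\frac1{N+2}\int_0^s\chi(s')^{-2/(N+2)}\,ds'
\]
diverges at $s_*$ exactly when $2k_-\ge N+2$. In the opposite case there is an eigenvalue $\lambda_j\ne\lambda_-$. As $s\to s_*$, expression (\ref{eig}) tends to zero for $\lambda_j$ and to infinity for $\lambda_-$. So the traceless part of $M$ becomes unbounded in finite time, and $v$ cannot be continued. For $t<0$ we argue in the same way, after making the largest real eigenvalue positive.
\end{pf}

In particular, for every $N$ a solution with simple spectrum exists only on a bounded time interval.

\subsection{Solutions positive on the sphere}

Suppose that $v(x,0)\ge c(1+|x|^2)^2$ with $c>0$. Geometrically, $|dx|^2/v$ is then a smooth metric on $S^N$. The form $A_0$ is positive on the non-zero null vectors of $G$, so by Finsler's theorem \cite{Fin} some form $A_0+\lambda G$ is positive definite. It can be diagonalized by an element of $O(N+1,1)$. Eliminating $X_{N+2}^2=X_1^2+\dots+X_{N+1}^2$, we see that, up to a M\"obius map, all such solutions are
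\begin{equation}\label{pos}
\begin{gathered}
v=\chi(s)^{2/(N+2)}\left(\sum_{j=1}^N\frac{\lambda_j\,x_j^2}{1+s\lambda_j}+\frac{\lambda_{N+1}(1-|x|^2)^2}{4(1+s\lambda_{N+1})}\right),\\
\chi(s)=\prod_{j=1}^{N+1}(1+s\lambda_j),\qquad\lambda_j>0,
\end{gathered}
\end{equation}
with $t$ given by (\ref{sol}). The eigenvalues of $GA_0$ are $\lambda_1,\dots,\lambda_{N+1}$ and $0$. By Proposition~2, the solution is non-invariant exactly when the $\lambda_j$ are pairwise distinct.

As $s\to+\infty$, time tends to a finite limit $t_*$, and $t_*-t\sim s\,\chi^{-2/(N+2)}/N$. Hence, uniformly in $x$,
\[
v\sim\frac{(1+|x|^2)^2}{4N(t_*-t)}\,,
\]
and $u=v^{-(N+2)/4}$ becomes extinct at $t=t_*$.

By Proposition~3, solution (\ref{pos}) is ancient, that is, defined for all $t<0$, if and only if the largest $\lambda_j$ has multiplicity $k\ge(N+2)/2$. The value $k=N+1$ gives the shrinking round sphere, and $k=N\ge2$ gives King's solution \cite{King1}. The example of \cite[Appendix~B]{CKM} belongs to the case $N=4$, $k=3$. Values $k<N$ are admissible for every $N\ge4$ and for no smaller $N$.

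\section{Final remarks}

For all nonlinear equations (\ref{heat}) with $N\ge2$, we have found the analytic invariant subspaces of dimension at least $(N+1)(N+2)/2$ and the solutions on them. We close with three comments on the scope of this result.

\smallskip
1) New subspaces appear immediately below this dimension. Let $N\ge2$ and $U=\Lin\{x_1,\dots,x_N,|x|\}$, $x\ne0$. For $h=c\cdot x+c_0|x|$ we have
\[
|\nabla h|^2-\frac2{N-1}\,h\Delta h=|c|^2-c_0^2.
\]
The calculation of Section~\ref{matrixform} therefore applies with $N-1$ in place of $N$. For $m=-4/(N+1)$, the non-polynomial space $\Lin\{x_ix_j,\,x_i|x|\}$ of dimension $(N+1)(N+2)/2-1$ is invariant, and the solutions on it are again given by (\ref{sol}). We have not classified the subspaces of this or smaller dimensions.

\smallskip
2) For $N=1$, adding a source $\delta v^2$ to (\ref{quad}) with $m=-4/3$ leads to exponential or trigonometric subspaces of the maximal dimension five \cite{Gal}. This has no analogue for $N\ge2$. The term $\delta v^2$ does not affect (\ref{gr}), so Proposition~1 remains valid for $K_\delta[v]=K[v]+\delta v^2$, and a subspace with $\dim W>\dim P_2$ falls under case (A). Identity (\ref{gauge}) also holds with $K_\delta$ in place of $K$. As in Section~\ref{caseA}, the function $\omega$ satisfies $K_\delta[\omega]=0$ and is the factor of a conformal map. For $N\ge2$ the latter implies $K[\omega]=0$, and hence $\delta=0$.

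\smallskip
3) Theorem~1 concerns only the operator $F$. It therefore also lists the largest invariant subspaces for the wave equations $v_{tt}=F[v]$, whose one-dimensional version is mentioned in \cite{Svr21}. Theorem~2 does not apply to the resulting second-order systems.

\end{document}
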